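\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\one}{\mathbf 1}

\title{On a blow-up criterion for higher order evolution inequalities with a non-convex nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the inequalities
$$
\partial_t^k u-\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,t,u)\ge f(|u|)
\quad\mbox{in }\R^n\times(0,\infty),
\qquad \partial_t^{k-1}u(x,0)\ge0,
$$
with $|a_\alpha(x,t,\zeta)|\le A|\zeta|^p$, we characterize the functions $f$ for which no inequality of this class has a non-trivial global weak solution. The criterion holds for all $k$, $m$, $n$, and $p$, and $f$ need not be convex, monotone, or continuous. It implies that the Dini-type condition of Kon'kov and Shishkov is necessary in its whole range, that it acquires a logarithmic weight at $p=1-m/n$, and that it is not sufficient if $f$ is merely monotone. We also find the critical power for the wave operator, which turns out to exceed the Kato exponent.
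\end{abstract}

\section{Introduction}

Let $k,m,n\ge1$ be integers and $A,p>0$ be real numbers. This paper is about the problem
\begin{gather}
\partial_t^k u-\sum_{|\alpha|=m}\partial^\alpha a_\alpha(x,t,u)\ge f(|u|)
\quad\mbox{in }\R^{n+1}_+=\R^n\times(0,\infty),\label{ineq}\\
\partial_t^iu(x,0)=u_i(x),\quad i=0,\ldots,k-1,\qquad u_{k-1}\ge0.\label{data}
\end{gather}
Here $u_i\in L_{1,loc}(\R^n)$, and the Carath\'eodory functions $a_\alpha$ obey the bound $|a_\alpha(x,t,\zeta)|\le A|\zeta|^p$. Our only standing assumption on $f:[0,\infty)\to[0,\infty)$ is that it is a Borel function with
\begin{equation}\label{pos}
\inf_{[a,b]}f>0\quad\mbox{whenever }0<a<b<\infty.
\end{equation}

A \emph{global weak solution} of \eqref{ineq}, \eqref{data} is a function $u$ such that $u$, $|u|^p$, and $f(|u|)$ are integrable over bounded subsets of $\R^{n+1}_+$ and
\begin{multline}\label{weak}
\int_{\R^{n+1}_+}\Big((-1)^ku\,\partial_t^k\varphi-(-1)^m\sum_{|\alpha|=m}a_\alpha(x,t,u)\,\partial^\alpha\varphi\Big)dx\,dt\\
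\ge\sum_{i=0}^{k-1}(-1)^i\int_{\R^n}u_{k-1-i}\,\partial_t^i\varphi(x,0)\,dx+\int_{\R^{n+1}_+}f(|u|)\varphi\,dx\,dt
\end{multline}
for all $0\le\varphi\in C_0^\infty(\R^{n+1})$. For equations, equality is required for all $\varphi\in C_0^\infty(\R^{n+1})$. A solution is \emph{trivial} if it vanishes almost everywhere. We say that $f$ has the \emph{blow-up property} if all global weak solutions of \eqref{ineq}, \eqref{data} are trivial for every choice of $a_\alpha$ and $u_i$ as above. We write
$$
d=kn-(k-1)m\qquad\mbox{and, if }d>0,\qquad\gamma=\frac{knp+m}{d}.
$$

For power nonlinearities the subject goes back to Fujita \cite{F} and Kato \cite{Kato}; operators of arbitrary order are treated in \cite{EGKP,MP,PV}. For the heat equation, a Dini-type condition at zero is known to be necessary and sufficient under structural assumptions on $f$ \cite{KST,LS}. Stationary inequalities with a general nonlinearity are studied in \cite{KS19,KS24,KSS}.

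The closest earlier work is that of Kon'kov and Shishkov \cite{KS}. They assume that $f(\zeta)$ and $f(\zeta^{1/p})$ are non-decreasing and convex and that
\begin{equation}\label{KOf}
\int_1^\infty\Big(\frac{\zeta}{f(\zeta)}\Big)^{1/k}\frac{d\zeta}{\zeta}<\infty,
\qquad
\int_1^\infty\Big(\frac{\zeta^p}{f(\zeta)}\Big)^{1/m}\frac{d\zeta}{\zeta}<\infty.
\end{equation}
Their main result \cite[Theorem 2]{KS} gives the blow-up property if $d>0$, $p>1-m/n$, and
\begin{equation}\label{Dini}
\int_0^1\frac{f(\zeta)\,d\zeta}{\zeta^{1+\gamma}}=\infty.
\end{equation}
They also show that \eqref{KOf} is necessary, and that it is sufficient when $d\le0$ or $f(0)>0$. For $p\le1-m/n$ they give a sufficient condition of power type. They expect \eqref{Dini} to be exact well beyond the heat equation, but leave this open.

We prove a necessary and sufficient condition for the blow-up property under assumption \eqref{pos} alone, for all values of the parameters. It involves two convex envelopes of $f$ and one planar system of ordinary differential equations. A criterion in terms of a different, scalar, ordinary differential equation was found for the fractional heat equation in \cite{LS}.

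The results are stated in Section~\ref{main}. Section~\ref{prelim} contains the lemmas. Lemmas~\ref{Lode} and~\ref{Lcomp} concern the planar system, Lemmas~\ref{Ltest}--\ref{Lzero} give a priori estimates, and Lemmas~\ref{Lres}--\ref{Lpath} serve to construct solutions. The theorems are proved in Section~\ref{proofs}.

\section{Main results}\label{main}

Let $g$ and $h$ be the greatest convex minorants on $[0,\infty)$, among those vanishing at zero, of $f(\xi)$ and $f(\xi^{1/p})$, respectively. They are non-negative and continuous, and
$$
g_*(\xi)=g(\xi)/\xi,\qquad h_*(\xi)=h(\xi)/\xi
$$
are non-decreasing. If $c=\inf_{\zeta\ge\xi}f(\zeta)/\zeta$, then $c(\zeta-\xi)_+$ is a convex minorant of $f(\zeta)$. This, and the same observation for $h$, give
\begin{equation}\label{env}
\xi\inf_{\zeta\ge\xi}\frac{f(\zeta)}{\zeta}\le g(2\xi),
\qquad
\xi\inf_{\zeta^p\ge\xi}\frac{f(\zeta)}{\zeta^p}\le h(2\xi),\qquad\xi>0.
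\end{equation}
By \eqref{pos} and \eqref{env}, each of $g$, $h$ is either identically zero or positive on $(0,\infty)$. Our condition at infinity is
\begin{equation}\label{KO}
\int_1^\infty g_*^{-1/k}(\xi)\frac{d\xi}{\xi}<\infty,
\qquad
\int_1^\infty h_*^{-1/m}(\xi)\frac{d\xi}{\xi}<\infty.
\end{equation}
When it holds, the functions
$$
G(r,\tau)=r^ng\Big(\frac{\tau^{k-1}}{r^n}\Big),
\qquad
H(r,\tau)=\tau r^{n-1}h\Big(\frac{r^{m-n}}{\tau}\Big)
$$
are positive and locally Lipschitz for $r,\tau>0$. We then denote by $[0,S)$ the maximal interval of existence of the solution $(r(s),\tau(s))$ of
\begin{equation}\label{ode}
r'=\frac1{H(r,\tau)},\qquad\tau'=\frac1{G(r,\tau)},\qquad r(0)=\tau(0)=1.
\end{equation}

\begin{theorem}\label{T1}
The following statements are equivalent.
\begin{itemize}
\item[(a)] The function $f$ has the blow-up property.
\item[(b)] For all measurable $b_i$ with $|b_i|\le A$, the equation
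\begin{equation}\label{eq}
\partial_t^ku-\sum_{i=1}^n\partial_{x_i}^m\big(b_i(x,t)|u|^p\sign u\big)=f(|u|)
\end{equation}
has no non-trivial locally bounded global weak solution with $u_{k-1}\ge0$.
\item[(c)] Condition \eqref{KO} holds and $S=\infty$.
\end{itemize}
If $d\le0$, then $S=\infty$ follows from \eqref{KO}.
\end{theorem}

The next two theorems express the condition $S=\infty$ through integrals.

\begin{theorem}\label{T2}
Let $d>0$ and let \eqref{KO} hold.
\begin{itemize}
\item[(i)] If $p>1-m/n$, then the condition
$$
\int_0^1\frac{\min\{g(\zeta),h(\zeta^p)\}}{\zeta^{1+\gamma}}\,d\zeta=\infty
$$
is sufficient for the blow-up property, and the same condition with $\max$ in place of $\min$ is necessary. In particular, for $p=1$ the criterion is \eqref{Dini} with $f$ replaced by $g$.
\item[(ii)] If $n>m$, then the condition
\begin{equation}\label{stat}
\int_0^1\frac{h(\zeta^p)\,d\zeta}{\zeta^{1+np/(n-m)}}=\infty
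\end{equation}
is necessary for the blow-up property. It is also sufficient if $\liminf_{\zeta\to+0}f(\zeta)/\zeta>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $f(\zeta)/\zeta^{\max\{1,p\}}$ be non-decreasing on $(0,\infty)$. Then $f$ has the blow-up property if and only if \eqref{KOf} holds and one of the following cases occurs:
\begin{itemize}
\item[(i)] $d\le0$;
\item[(ii)] $d>0$, $p>1-m/n$, and \eqref{Dini} holds;
\item[(iii)] $p=1-m/n$ and
\begin{equation}\label{logDini}
\int_0^{1/2}\frac{f(\zeta)\,d\zeta}{\zeta^2\log^{m/d}(1/\zeta)}=\infty.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Suppose that $f$ satisfies the convexity and monotonicity assumptions of \cite{KS}. If $f(0)=0$, then Theorem~\ref{T3} applies, so \eqref{Dini} is necessary in the whole range of \cite[Theorem 2]{KS}. If $f(0)>0$, then $g(\zeta)$ and $h(\zeta^p)$ lie between $f(\zeta)-f(0)$ and $f(\zeta)$. Hence \eqref{KO} is equivalent to \eqref{KOf}, and it implies $S=\infty$ by Lemma~\ref{Lode} below. Finally, the hypothesis of \cite[Theorem 3]{KS} implies $f(\zeta)/\zeta\to\infty$ as $\zeta\to+0$, which for convex $f$ forces $f(0)>0$. Thus all four theorems of \cite{KS} are contained in Theorem~\ref{T1}.
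\end{remark}

\begin{example}
Let $p=1-m/n$, so that $\gamma=1$, and let $f(\zeta)=\zeta\log^\mu(e+1/\zeta)+\zeta^2$ with $\mu\le0$. By Theorem~\ref{T3}, the blow-up property holds exactly for $\mu\ge-1+m/d$. Condition \eqref{Dini} would give $\mu\ge-1$.
\end{example}

\begin{example}
Let $p\le1-m/n$ and $\mu>0$. Put $f(\zeta)=\zeta^\mu$ for $\zeta\le1$ and $f(\zeta)=\zeta^2$ for $\zeta>1$. By Theorem~\ref{T2}(ii), the blow-up property holds exactly for $\mu\le np/(n-m)$.
\end{example}

\begin{example}
Convexity in \cite[Theorem 2]{KS} cannot simply be omitted. Let $d>0$ and $p>1-m/n$, so that $\gamma>\max\{1,p\}$. Put $\zeta_0=1/2$, $\zeta_{j+1}=\zeta_j^{1+1/\gamma}$, and
$$
f(0)=0,\qquad f=\zeta_j^{\gamma+1}=\zeta_{j+1}^\gamma\ \mbox{ on }(\zeta_{j+1},\zeta_j],\qquad f(\zeta)=\zeta^{\gamma+1}\ \mbox{ for }\zeta>\zeta_0.
$$
This function is non-decreasing, and it satisfies \eqref{KOf} and \eqref{KO} because $f(\zeta)\ge\zeta^{\gamma+1}$. It also satisfies \eqref{Dini}, since the $j$th interval contributes $(1-\zeta_j)/\gamma$. On this interval, however, $g(\zeta)$ and $h(\zeta^p)$ are at most $\zeta_{j+1}^\gamma(\zeta/\zeta_j)^q$, where $q=\min\{1,p\}$. So its contribution to the integral with $\max$ in Theorem~\ref{T2}(i) is at most $\zeta_j^{q/\gamma}/(\gamma-q)$. These numbers are summable, and the blow-up property fails.
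\end{example}

Theorems~\ref{T1}--\ref{T3} describe the whole class \eqref{ineq}. The solutions that we construct may change sign, and the coefficients are only measurable. An individual operator can have a larger critical exponent, and the wave operator does. For $n\ge2$, let $\lambda_S$ be the Strauss exponent, that is, the positive root of $(n-1)\lambda^2-(n+1)\lambda-2=0$. With the convention $n/(n-2)=\infty$ for $n=2$, put
$$
\lambda_*=\min\Big\{\lambda_S,\frac n{n-2}\Big\}=
\begin{cases}\lambda_S,&n=2,3,\\ n/(n-2),&n\ge4.\end{cases}
$$

\begin{theorem}\label{T4}
Let $n\ge2$. If $1<\lambda<\lambda_*$, then every global weak solution of
\begin{equation}\label{wave}
u_{tt}-\Delta u\ge|u|^\lambda\quad\mbox{in }\R^{n+1}_+,\qquad u(x,0)=u_0,\quad u_t(x,0)=u_1\ge0,
\end{equation}
is trivial. If $\lambda>\lambda_*$, then \eqref{wave} has a non-trivial solution for some data.
\end{theorem}

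\begin{remark}
No assumption is made on the support or growth of the data, or on the sign of $u_0$. The exponent $\lambda_*$ exceeds the Kato exponent $(n+1)/(n-1)$. Hence the exactness of the latter, asserted for \eqref{wave} in \cite[Remark 2]{KS}, holds for the class \eqref{ineq} with $k=m=2$, $p=1$, but not for the wave operator itself. We do not decide the case $\lambda=\lambda_*$.
\end{remark}

\section{Preliminary and auxiliary statements}\label{prelim}

The letters $C$, $C_1$, $C_2$ stand for positive constants depending only on $A$, $k$, $m$, $n$, $p$, unless we say otherwise. The ball $\{x\in\R^n:|x|<R\}$ is denoted by $B_R$. In Lemmas~\ref{Lode}--\ref{Lzero} we assume \eqref{KO}. Since
$$
G=\tau^{k-1}g_*(\tau^{k-1}r^{-n}),\qquad H=r^{m-1}h_*(r^{m-n}/\tau),
$$
the function $G$ is non-increasing in $r$ and the function $H$ is non-increasing in $\tau$.

\begin{lemma}\label{Lode}
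We have $r(s)\to\infty$ as $s\to S$. If $S=\infty$, then also $\tau(s)\to\infty$. If $S<\infty$, then $\inf_{(0,\infty)}f=0$.
\end{lemma}

\begin{proof}
For $S=\infty$, use $\tau'\ge1/G(1,\tau)$ and $r'\ge1/H(r,1)$. Let $S<\infty$, so that $r+\tau$ is unbounded. A bound $r\le R$ would give $\tau'\le1/g_*(R^{-n})$, which is impossible. If $\inf_{(0,\infty)}f>0$, then $c=\inf_{\zeta>0}f(\zeta)/\zeta^p>0$, because $f(\zeta)/\zeta^p\ge h(1)$ for $\zeta\ge1$. Then $h_*\ge c$ and $r'\le1/c$, which is again impossible.
\end{proof}

By a \emph{path} we mean an unbounded continuous piecewise $C^1$ curve $\Gamma=(\rho(z),\theta(z))$, $z_0\le z<z_1\le\infty$, with positive non-decreasing coordinates. Put
$$
J^+(\Gamma)=\int_{z_0}^{z_1}\big(G(\rho,\theta)\theta'+H(\rho,\theta)\rho'\big)dz,
\qquad
J^-(\Gamma)=\int_{z_0}^{z_1}\min\{G(\rho,\theta)\theta',H(\rho,\theta)\rho'\}\,dz.
$$

\begin{lemma}\label{Lcomp}
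If $J^-(\Gamma)=\infty$ for some path, then $S=\infty$. If $J^+(\Gamma)<\infty$ for some path, then $S<\infty$.
\end{lemma}

\begin{proof}
The trajectory of \eqref{ode} is a path with $J^-=S$ and $J^+=2S$. Any two paths can be given a common initial point by attaching segments, which changes $J^\pm$ by finite amounts. So it suffices to prove $J^-(\Gamma_0)\le J^+(\Gamma)$ for paths with the same initial point.

Let $G_\Gamma(\theta)$ be the value of $G$ at the first point of $\Gamma$ with ordinate $\theta$, and let $H_\Gamma(\rho)$ be the value of $H$ at the first point with abscissa $\rho$. If there is no such point, the value is zero. Then $J^+(\Gamma)=\int G_\Gamma\,d\theta+\int H_\Gamma\,d\rho$. If $(\rho,\theta)\in\Gamma_0$, then $\Gamma$ meets the upper or the right side of $(0,\rho]\times(0,\theta]$. By monotonicity, $G(\rho,\theta)\le G_\Gamma(\theta)$ or $H(\rho,\theta)\le H_\Gamma(\rho)$, respectively. Thus the integrand of $J^-(\Gamma_0)$ is at most $G_\Gamma(\theta)\theta'+H_\Gamma(\rho)\rho'$, and the claim follows by integration.
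\end{proof}

In the next three lemmas, $u$ is a global weak solution of \eqref{ineq}, \eqref{data}, and
$$
E(R,T)=\int_0^T\!\!\int_{B_R}f(|u|)\,dx\,dt,\qquad\nu=\frac d{km}=\frac nm+\frac1k-1.
$$
Lemmas~\ref{Ltest} and~\ref{LKO} adapt \cite[Lemmas 1, 4, 5]{KS} and rest on the test function method \cite{MP}. We shall use the pointwise bounds
\begin{equation}\label{split}
|u|\le\xi+\frac{f(|u|)}{g_*(\xi)},\qquad|u|^p\le\eta+\frac{f(|u|)}{h_*(\eta)},\qquad\xi,\eta>0,
\end{equation}
which follow from the monotonicity of $g_*$ and $h_*$.

\begin{lemma}\label{Ltest}
If $0<R<R'\le2R$ and $0<T<T'$, then
$$
E(R,T)\le\frac C{(T'-T)^k}\int_T^{T'}\!\!\int_{B_{R'}}|u|\,dx\,dt+\frac C{(R'-R)^m}\int_0^{T'}\!\!\int_{B_{R'}\setminus B_R}|u|^p\,dx\,dt.
$$
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. In \eqref{weak} take $\varphi$ equal to $\chi\big(\frac{|x|-R}{R'-R}\big)\chi\big(\frac{t-T}{T'-T}\big)$ for $t\ge0$. The only initial term is $\int u_{k-1}\varphi(x,0)\,dx\ge0$, and the estimate follows from the bounds on $\partial_t^k\varphi$ and $\partial^\alpha\varphi$.
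\end{proof}

\begin{lemma}\label{LKO}
We have $E(\lambda^{1/m},\lambda^{1/k})=o(\lambda^\nu)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Put $e(\rho)=\lambda^{-\nu}E(\rho\lambda^{1/m},\rho\lambda^{1/k})$. For $1\le\rho<\rho+\delta\le2$, Lemma~\ref{Ltest} and \eqref{split} with $\eta=\xi$ give
$$
e(\rho)\le\frac{C_1\xi}{\delta^{k+m}}+\frac{C_1}\lambda\Big(\frac1{\delta^kg_*(\xi)}+\frac1{\delta^mh_*(\xi)}\Big)e(\rho+\delta).
$$
Fix $\varepsilon>0$ and, for $j\ge1$, put
$$
\xi_j=2^j\varepsilon,\qquad
\delta_j=\frac1{4j^2}+\Big(\frac{8C_1}{\lambda g_*(\xi_j)}\Big)^{1/k}+\Big(\frac{8C_1}{\lambda h_*(\xi_j)}\Big)^{1/m}.
$$
By \eqref{KO}, $\sum\delta_j\le1$ for all large $\lambda$. With $\rho_1=1$ and $\rho_{j+1}=\rho_j+\delta_j$, we get
$$
e(\rho_j)\le C_1\varepsilon2^j(4j^2)^{k+m}+\tfrac14e(\rho_{j+1}).
$$
Since $e(\rho_j)\le e(2)<\infty$, iteration yields $e(1)\le C\varepsilon$ for all large $\lambda$.
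\end{proof}

\begin{lemma}\label{Lzero}
If $S=\infty$, then $E(\lambda^{1/m}r(s),\lambda^{1/k}\tau(s))\le C\lambda^\nu$ for all $s\ge0$ and $\lambda>0$.
\end{lemma}

\begin{proof}
Write $R=\lambda^{1/m}r(s)$, $T=\lambda^{1/k}\tau(s)$, and $y(s,\lambda)=\lambda^{-\nu}E(R,T)$. Apply Lemma~\ref{Ltest} with $R'=2R$, $T'=2T$, and \eqref{split} with $\xi=\tau^{k-1}r^{-n}$, $\eta=r^{m-n}/\tau$. We have $T^{1-k}R^n\xi=TR^{n-m}\eta=\lambda^\nu$. By \eqref{ode}, $T^kg_*(\xi)=\lambda\tau/\tau'$ and $R^mh_*(\eta)=\lambda r/r'$. Hence
$$
E(R,T)\le C\lambda^\nu+\frac C\lambda\bigg(\frac{\tau'}\tau\int_T^{2T}\!\!\int_{B_{2R}}f(|u|)\,dx\,dt+\frac{r'}r\int_0^{2T}\!\!\int_{B_{2R}\setminus B_R}f(|u|)\,dx\,dt\bigg).
$$
We average this over an interval $(s,s+\delta)$. For fixed $(x,t)$, the integral of $\tau'/\tau$ over the parameter values with $T<t<2T$ is at most $\log2$. So is the integral of $r'/r$ over those with $R\le|x|<2R$. With $K=2^{k+m}$, Fubini's theorem and the monotonicity of $E$ give
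$$
y(s,\lambda)\le C_2+\frac{C_2}{\lambda\delta}\,y(s+\delta,K\lambda).
$$
Put $\lambda_j=K^j\lambda$, $s_0=s$, and $s_{j+1}=s_j+2C_2/\lambda_j$. Then $y(s_j,\lambda_j)\le C_2+\frac12y(s_{j+1},\lambda_{j+1})$. The sequence $s_j$ has a finite limit $s_*$, and $y(s_j,\lambda_j)\le y(s_*,\lambda_j)\to0$ by Lemma~\ref{LKO}. Therefore $y(s,\lambda)\le2C_2$.
\end{proof}

We turn to the construction of solutions. For a function $U$ and a vector field $V=(V_1,\ldots,V_n)$, put $|V|=\max_i|V_i|$ and
$$
P(U,V)=\partial_t^kU-\sum_{i=1}^n\partial_{x_i}^mV_i.
$$
The linear equation $P(U,V)=F$ with initial data $v=(v_0,\ldots,v_{k-1})$ is understood as in \eqref{weak}. It holds with zero data exactly when the extensions by zero to $t<0$ satisfy it in $\mathcal D'(\R^{n+1})$. A \emph{box} is a product of bounded open intervals.

For a box $D=D'\times(t_1,t_2)\subset\R^{n+1}_+$, let $D^*=(\overline{D'}+[-1,1]^n)\times[0,t_2]$. Let $Z\in L_\infty(D)$ be extended by zero. Consider the solutions of $P(U,V)=Z$, with any data $v$, such that $U$ is continuous and $U$, $V$, $v$ vanish outside $D^*$. We denote by $[Z]_D$ the infimum of $\sup|U|+\sup|V|+\sup|v|$ over them. This quantity is subadditive in $Z$.

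\begin{lemma}\label{Lres}
If $Z_N\to0$ weakly$^*$ in $L_\infty(D)$, then $[Z_N]_D\to0$.
\end{lemma}

\begin{proof}
Take $\rho\in C_0^\infty(-1,1)$ with integral one and vanishing moments of orders $1,\ldots,m-1$. Then $\delta_0-\rho=\kappa^{(m)}$, where $\delta_0$ is the Dirac measure and $\kappa$ is bounded and supported in $[-1,1]$. For $0<\varepsilon<1$, let $M_i$ be convolution with $\varepsilon^{-1}\rho(\cdot/\varepsilon)$ in the variable $x_i$, and put $\tilde Z_N=M_1\cdots M_nZ_N$. Then
$$
Z_N-\tilde Z_N=\sum_i(I-M_i)M_1\cdots M_{i-1}Z_N=-\sum_i\partial_{x_i}^mV_i,\qquad|V|\le C\varepsilon^m\|Z_N\|_\infty.
$$
The function
$$
U_N(x,t)=-\int_t^\infty\frac{(t-t')^{k-1}}{(k-1)!}\tilde Z_N(x,t')\,dt'
$$
solves $\partial_t^kU_N=\tilde Z_N$ with data $v_l=\partial_t^lU_N(\cdot,0)$. All these functions vanish outside $D^*$. The sequence $Z_N$ is bounded. So, for fixed $\varepsilon$ and $l<k$, the functions $\partial_t^lU_N$ have a common Lipschitz constant. They tend to zero pointwise, hence uniformly. Thus $\limsup[Z_N]_D\le C\varepsilon^m\sup_N\|Z_N\|_\infty$, and $\varepsilon$ is arbitrary.
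\end{proof}

The next lemma is an elementary instance of convex integration; compare \cite{DS,MS}.

\begin{lemma}\label{Lsat}
Let $\Omega\subset\R^{n+1}_+$ be bounded and open, let $U$, $W$ be bounded continuous functions on $\Omega$ with $|U|<W$, and let $\varepsilon>0$. Then there are bounded $\tilde U$, $\tilde V$, vanishing outside $\Omega$, such that $P(\tilde U,\tilde V)=0$ with zero data, $|\tilde V|\le\varepsilon$, and $|U+\tilde U|=W$ almost everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Norms and inner products are those of $L_2(\Omega)$. Put $U_1=U$. Given a continuous $U_j$ with $|U_j|<W$, choose $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le(W-|U_j|)/2$ and $\|\chi\|\ge\|W-|U_j|\|/3$. Put
$$
w_j=N^{-m}\chi\sin Nx_1,\qquad z_j=\partial_{x_1}^mw_j=\chi\sin(Nx_1+m\pi/2)+O(1/N),\qquad U_{j+1}=U_j+z_j.
$$
For $N$ large enough,
$$
|U_{j+1}|<W,\quad|\partial_t^kw_j|\le2^{-j}\varepsilon,\quad\|z_j\|\ge\tfrac16\|W-|U_j|\|,\quad|(z_j,U_i)|\le2^{-j}\ \ (i\le j).
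$$
Since $\|U_{j+1}\|^2\ge\|U_j\|^2+\|z_j\|^2-2^{1-j}$ and $\|U_j\|\le\|W\|$, the series $\sum\|z_j\|^2$ converges. Also
$$
\|U_{j+1}-U_i\|^2\le\|U_j-U_i\|^2+\|z_j\|^2+2^{2-j},\qquad i\le j.
$$
So $U_j$ converges in $L_2(\Omega)$, and the limit has modulus $W$. It remains to put $\tilde U=\sum z_j$ and $\tilde V=(\sum\partial_t^kw_j,0,\ldots,0)$.
\end{proof}

We call $(U,V,F)$ a \emph{relaxed solution for $f$} if $P(U,V)=F$ with zero data and there is a family of disjoint boxes in $\R^{n+1}_+$ with the following properties. Their closures cover $\R^{n+1}_+$, and each bounded set meets finitely many of them. In each box $D$, the functions $U$, $V$ are smooth and bounded, and $F$ equals a constant
\begin{equation}\label{relax}
F_D>\inf_{(0,\infty)}f+g\big(4\sup_D|U|\big)+h\big(4\sup_D|V|\big).
\end{equation}

\begin{lemma}\label{Lrelax}
Suppose that $\limsup_{\zeta\to\infty}f(\zeta)=\infty$ and that there is a relaxed solution for $f$. Then there are $u$, $a=(a_1,\ldots,a_n)$, and data $u_i$, all bounded on bounded sets, such that
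\begin{equation}\label{goal}
P(u,a)=f(|u|),\qquad u_{k-1}\ge0,\qquad u\ne0\ \mbox{ and }\ |a|\le|u|^p\ \mbox{ almost everywhere}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the values of $|u|$.} Fix a box $D$ of the family. By continuity, there are $\xi>2\sup_D|U|$ and $\eta>2\sup_D|V|$ with $F_D>\inf_{(0,\infty)}f+g(2\xi)+h(2\eta)$. By \eqref{env}, there are $\zeta_0>0$, $\zeta_1\ge\xi$, and $\zeta_2\ge\eta^{1/p}$ such that
$$
f(\zeta_0)+\theta_1f(\zeta_1)+\theta_2f(\zeta_2)<F_D,\qquad\mbox{where }\theta_1=\xi/\zeta_1,\quad\theta_2=\eta/\zeta_2^p.
$$
Choose $\zeta_3\ge\max\{\zeta_0,\zeta_1,\zeta_2\}$ with $f(\zeta_3)>F_D$. For $i=1,2$, let $\sigma_i$ be the indicator of $\mathbb Z+[0,\theta_i)$, and put
$$
W_N=\max\{\zeta_0,\ \zeta_1\sigma_1(Nx_1),\ \zeta_2\sigma_2(Nt)\}.
$$
By periodicity, $f(W_N)$ converges weakly$^*$ to a constant $e_D\le f(\zeta_0)+\theta_1f(\zeta_1)+\theta_2f(\zeta_2)$. Thus $e_D<F_D<f(\zeta_3)$. We make these choices in every box and regard the $\zeta_i$ as piecewise constant functions.

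\emph{Step 2: a margin in the initial data.} Let $\vartheta(t)$ be smooth, equal to $t^{k-1}/(k-1)!$ near zero, and equal to zero for $t\ge1$. Choose a continuous $\omega(x)>0$ so small that $U^0=\omega(x)\vartheta(t)$ and $F^0=F+\partial_t^kU^0$ satisfy
$$
|U^0|\le\zeta_0/8,\qquad e_D<F^0<f(\zeta_3)\qquad\mbox{in every box }D.
$$
Enumerate the boxes as $D_1,D_2,\ldots$ and put
$$
\varepsilon_j=2^{-j}\inf_{D_j^*}\min\{1,\ \zeta_0/8,\ \zeta_0^p/4,\ \omega\}>0.
$$

\emph{Step 3: concentration.} In $D=D_j$ write $F^0=\beta e_D+(1-\beta)f(\zeta_3)$, where $0<\beta(x,t)<1$. Divide $D$ into small equal boxes. In each of them take a concentric similar box whose volume fraction is the mean of $\beta$, and let $Y$ be the union of these. Then $\overline Y\subset D$, and $\one_Y\to\beta$ weakly$^*$ as the partition is refined. By Lemma~\ref{Lres}, we can fix $Y$ so that
\begin{equation}\label{Y}
\big[e_D\one_Y+f(\zeta_3)\one_{D\setminus Y}-F^0\big]_D<\varepsilon_j/2.
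\end{equation}
Take $\chi\in C_0^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $Y$. In $D$ put
$$
U^\sharp=\chi U\Big(\frac{\sigma_1(Nx_1)}{\theta_1}-1\Big),\qquad
V^\sharp=\chi V\Big(\frac{\sigma_2(Nt)}{\theta_2}-1\Big),\qquad
W=W_N\one_Y+\zeta_3\one_{D\setminus Y}.
$$
On $Y$ we have $|U+U^\sharp|\le\zeta_1\sigma_1(Nx_1)/2$, and on $D\setminus Y$ we have $|U+U^\sharp|\le|U|/\theta_1\le\zeta_1/2$. The field $V$ is treated in the same way, so
$$
|U+U^\sharp|\le W/2,\qquad|V+V^\sharp|\le W^p/2.
$$
The operator $P$ does not differentiate the oscillating factors:
$$
P(U^\sharp,V^\sharp)=\Big(\frac{\sigma_1(Nx_1)}{\theta_1}-1\Big)\partial_t^k(\chi U)-\Big(\frac{\sigma_2(Nt)}{\theta_2}-1\Big)\sum_i\partial_{x_i}^m(\chi V_i).
$$
This tends to zero weakly$^*$ as $N\to\infty$. By \eqref{Y} and Lemma~\ref{Lres}, we can fix $N=N_j$ so that
$$
Z_j=\big(f(W)-F^0-P(U^\sharp,V^\sharp)\big)\one_D
$$
satisfies $[Z_j]_D<\varepsilon_j$. Let $(U^j,V^j)$, with data $v^j$, be a solution of $P(U^j,V^j)=Z_j$ that realizes this bound.

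\emph{Step 4: conclusion.} The functions $U^\sharp$, $V^\sharp$, $W$ are now defined in all boxes. Put
$$
\hat U=U+U^\sharp+U^0+\sum_{j\ge1}U^j,\qquad\hat V=V+V^\sharp+\sum_{j\ge1}V^j.
$$
These series and $\sum v^j$ converge uniformly. Hence $P(\hat U,\hat V)=f(W)$ with locally bounded data. By the choice of $\varepsilon_j$,
$$
u_{k-1}=\omega+\sum_{j\ge1}v_{k-1}^j\ge0,\qquad|\hat U|\le\tfrac34W,\qquad|\hat V|\le\tfrac34W^p.
$$
Each box has an open subset of full measure on which $\hat U$ and $W$ are continuous. Apply Lemma~\ref{Lsat} there with $\varepsilon=\zeta_0^p/4$, and add the resulting corrections to $(\hat U,\hat V)$. We obtain a pair $(u,a)$ with $|u|=W$ almost everywhere, and it satisfies \eqref{goal}.
\end{proof}

The next lemma uses functions of one variable, as does \cite[Remark 1]{KS}.

\begin{lemma}\label{Linf}
If \eqref{KO} fails, then there is a relaxed solution for $f$.
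\end{lemma}

\begin{proof}
Let the first integral diverge; this includes the case $g\equiv0$. Put $c_0=\sum_{i\ge0}2^{-i}(i+1)^k$ and take $c>\max\{4c_0,f(1)\}$. The numbers $\ell_j=(c+cg_*(c2^j))^{-1/k}$, $j\ge0$, do not increase, and $\sum\ell_j=\infty$. Put $t_0=0$, $t_{j+1}=t_j+\ell_j$, and
$$
w(t)=\sum_{j\ge0}2^j\ell_j^{-k}(t-t_j)_+^k.
$$
On $(t_j,t_{j+1})$ we have $t-t_i\le(j-i+1)\ell_i$ for $i\le j$, whence $0\le w\le c_02^j$. On the same interval $w^{(k)}$ is constant, and
$$
w^{(k)}\ge2^j\ell_j^{-k}=c2^j+g(c2^j)>f(1)+g(4c_02^j).
$$
So $U=w(t)$, $V=0$, $F=w^{(k)}(t)$ is a relaxed solution.

If the second integral diverges, construct $w$ with $m$, $h$ in place of $k$, $g$. Then take $U=0$, $V=(-(\sign x_1)^mw(|x_1|),0,\ldots,0)$, and $F=w^{(m)}(|x_1|)$.
\end{proof}

\begin{lemma}\label{Lpath}
If \eqref{KO} holds and $S<\infty$, then there is a relaxed solution for $f/\lambda$ with some $\lambda>0$.
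\end{lemma}

\begin{proof}
Here constants may also depend on $f$. We spread a positive source over the half-space and carry it to infinity along the trajectory of \eqref{ode}.

\emph{Step 1: a dyadic trajectory.} List in order of occurrence the events at which $r$ or $\tau$ reaches one of the values $2,4,8,\ldots$, breaking ties arbitrarily. By Lemma~\ref{Lode} there are infinitely many; number them $j=0,1,\ldots$. Put $R_0=T_0=1$. Obtain $(R_{j+1},T_{j+1})$ from $(R_j,T_j)$ by doubling $R_j$ if event $j$ concerns $r$ (a \emph{space step}), and by doubling $T_j$ otherwise (a \emph{time step}). Let $\Delta_j>0$ be the length of the $s$-interval over which the coordinate concerned passes from its old value to its new one. Then $\sum\Delta_j\le2S$, $R_jT_j=2^j$, and $R_j\to\infty$. Put
$$
q_j=R_j^nT_j,\qquad\xi_j=2^{-n-k}T_j^{k-1}R_j^{-n},\qquad\eta_j=2^{-n-m}R_j^{m-n}T_j^{-1}.
$$
Up to event $j$ we have $r\le2R_j$ and $\tau\le2T_j$, so $ds\ge G(2R_j,\tau)\,d\tau$ and $ds\ge H(r,2T_j)\,dr$. Integration over $(T_j,2T_j)$ or $(R_j,2R_j)$ gives
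\begin{equation}\label{steps}
q_jg(\xi_j)\le\Delta_j\ \mbox{ for time steps},\qquad q_jh(\eta_j)\le\Delta_j\ \mbox{ for space steps}.
\end{equation}
Moreover,
\begin{equation}\label{all}
q_jg(\xi_j)+q_jh(\eta_j)\le C\quad\mbox{for all }j.
\end{equation}
Indeed, if $T_j\ge2$, then integration over $(T_j/2,T_j)$ gives $q_jg(\xi_j)\le S$. If $T_j=1$, then $q_jg(\xi_j)\le g(1)$ by convexity. Likewise, $q_jh(\eta_j)\le2^{n-1}S$ if $R_j\ge2$, and $q_jh(\eta_j)\le h(1)$ if $R_j=1$. In particular, the sequences $\xi_j$ and $\eta_j$ are bounded.

\emph{Step 2: transport of a unit source.} Put
$$
Q_j=(-4R_j,4R_j)^n\times(0,4T_j),\qquad K_j=(R_j,4R_j)^n\times(T_j,4T_j),\qquad\omega_j=\frac{\one_{Q_j}}{\mes Q_j}.
$$
On $K_j$ we have $2^j<x_1t<2^{j+4}$. So the family $K_j$ is locally finite, and no point lies in more than four of its members.

Choose $\rho_b\in C_0^\infty(1,2)$, $0\le b<k+m$, with $\int y^l\rho_b\,dy=\delta_{lb}$ for $0\le l<k+m$. For an integrable compactly supported function $z$ of one variable, put
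$$
\pi_Lz(y)=\sum_b\frac1L\rho_b\Big(\frac yL\Big)\int\Big(\frac{y'}L\Big)^bz(y')\,dy'.
$$
This function is supported in $(L,2L)$ and has the same moments of orders less than $k+m$ as $z$. Let $\Pi_j$ act as $\pi_{R_j}$ in each space variable and as $\pi_{T_j}$ in $t$.

For $i\le j$, each of $\omega_j$, $\Pi_j\omega_i$, $\Pi_{j+1}\omega_i$ is a product of functions of one variable. The space factors are bounded by $C/R_j$ and the time factor by $C/T_j$. Now, if $z$ is supported in an interval of length $L$ and its moments of orders less than $l$ vanish, then $z$ is the $l$th derivative of a function supported in that interval and bounded by $L^l\sup|z|$. Replacing the factors one at a time and applying this with $l=m$ or $l=k$, we obtain, in $\mathcal D'(\R^{n+1})$,
$$
\omega_j-\Pi_j\omega_j=P(U^j,V^j),\qquad\Pi_j\omega_i-\Pi_{j+1}\omega_i=P(U^{ij},V^{ij}),\quad i\le j,
$$
where
$$
|U^j|+|U^{ij}|\le C\xi_j,\qquad|V^j|+|V^{ij}|\le C\eta_j.
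$$
The pair $(U^j,V^j)$ vanishes outside $Q_j$, and $(U^{ij},V^{ij})$ vanishes outside $K_j$. Furthermore, $U^{ij}=0$ if $j$ is a space step, and $V^{ij}=0$ if $j$ is a time step. All these functions are smooth in $Q_j$. Since $R_j,T_j\ge1$, their derivatives of any fixed order are bounded there uniformly in $i$ and $j$. The support of $\Pi_{j+1}\omega_i$ lies in $K_j$, so telescoping gives
$$
\omega_i=P\Big(U^i+\sum_{j\ge i}U^{ij},\ V^i+\sum_{j\ge i}V^{ij}\Big).
$$

\emph{Step 3: superposition.} For $\varepsilon>0$, put
$$
F=\varepsilon\sum_i\Delta_i\omega_i,\qquad
U=\varepsilon\sum_i\Delta_i\Big(U^i+\sum_{j\ge i}U^{ij}\Big),\qquad
V=\varepsilon\sum_i\Delta_i\Big(V^i+\sum_{j\ge i}V^{ij}\Big).
$$
Then $P(U,V)=F$ with zero data. Let $D$ be an open unit cube of the integer lattice. It is either contained in or disjoint from each $Q_j$ and each $K_j$. Hence $U$ and $V$ are smooth in $D$, and $F_D=\varepsilon\sum_{j\in I}\Delta_j/\mes Q_j$, where $I=\{j:D\subset Q_j\}$. Also
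$$
4\sup_D|U|\le C_1\varepsilon\Big(\sum_{j\in I}\Delta_j\xi_j+\sum_{j\in I'}\xi_j\Big),
$$
where $I'\subset I$ consists of at most four time steps and $C_1$ does not depend on $D$ or $\varepsilon$. Fix $\varepsilon$ with $C_1\varepsilon(2S+4)\le1$. By the convexity of $g$, the equality $g(0)=0$, and \eqref{steps}, \eqref{all},
$$
g\big(4\sup_D|U|\big)\le C_1\varepsilon\Big(\sum_{j\in I}\Delta_jg(\xi_j)+\sum_{j\in I'}g(\xi_j)\Big)\le C\varepsilon\sum_{j\in I}\frac{\Delta_j}{q_j}\le CF_D.
$$
The same argument with space steps gives $h(4\sup_D|V|)\le CF_D$.

If $T_j\to\infty$, then $F_D>0$ for every cube in $\R^{n+1}_+$. Otherwise let $T=\max_jT_j$. Then $U$, $V$, $F$ vanish outside the strip $0<t<4T$, and $F>0$ inside it. In this case we add the translates of $(U,V,F)$ by $4T,8T,\ldots$ in $t$, and again $F_D>0$ for every cube. Finally, $\inf_{(0,\infty)}f=0$ by Lemma~\ref{Lode}, and the envelopes of $f/\lambda$ are $g/\lambda$ and $h/\lambda$. So \eqref{relax} holds for $f/\lambda$ if $\lambda$ is large.
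\end{proof}

\section{Proof of Theorems \ref{T1}--\ref{T4}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let \eqref{KO} hold and let $u$ be a global weak solution. If $d\le0$, then Lemma~\ref{LKO} gives $f(|u|)=0$ almost everywhere. If $d>0$ and $S=\infty$, let $s\to\infty$ in Lemma~\ref{Lzero}. By Lemma~\ref{Lode},
$$
\int_{\R^{n+1}_+}f(|u|)\,dx\,dt\le C\lambda^\nu\quad\mbox{for all }\lambda>0,
$$
and $\lambda\to0$ gives the same conclusion. By \eqref{pos}, $u$ is trivial. Thus (c) implies (a), and for $d\le0$ condition \eqref{KO} alone implies (a). Clearly (a) implies (b).

Suppose that (c) fails. We claim that \eqref{goal} can be solved with $f/\lambda$ in place of $f$ for some $\lambda>0$. If $\limsup_{\zeta\to\infty}f(\zeta)=\infty$, this follows from Lemmas~\ref{Lrelax}--\ref{Lpath}. Otherwise there is $M>0$ such that $f\le M$ on $[M,\infty)$. Put $W(t)=M+M(j+1)^k$ for $j<t<j+1$, $j=0,1,\ldots$, and solve $U^{(k)}=f(W)$ with zero data. Then $|U|\le Mt^k<W$. Lemma~\ref{Lsat}, applied in every unit lattice cube with $\varepsilon=M^p$, proves the claim with $\lambda=1$.

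Now choose $\mu>0$ with $\lambda\mu^{-m}=A$, and put
$$
\bar u(x,t)=u(\mu x,\lambda^{1/k}t),\qquad\bar a(x,t)=A\,a(\mu x,\lambda^{1/k}t).
$$
Then $P(\bar u,\bar a)=f(|\bar u|)$, $|\bar a|\le A|\bar u|^p$, and the last initial value remains non-negative. So $\bar u$ is a non-trivial locally bounded solution of \eqref{eq} with $b_i=\bar a_i/(|\bar u|^p\sign\bar u)$, and (b) fails.

The three statements are therefore equivalent. For $d\le0$, condition \eqref{KO} implies (a), hence $S=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) As $\zeta$ decreases from $1$ to $0$, the point
$$
\rho=\zeta^{-(1+(k-1)p)/d},\qquad\theta=\zeta^{-(np-n+m)/d}
$$
describes a path, since both exponents are negative. This is the scaling used in \cite{KS}. On this path $\theta^{k-1}\rho^{-n}=\zeta$, $\rho^{m-n}/\theta=\zeta^p$, and $\rho^n\theta=\zeta^{-\gamma}$. So $G\,d\theta$ and $H\,d\rho$ are positive constant multiples of $g(\zeta)\zeta^{-1-\gamma}|d\zeta|$ and $h(\zeta^p)\zeta^{-1-\gamma}|d\zeta|$. Apply Lemma~\ref{Lcomp} and Theorem~\ref{T1}.

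(ii) For any $T>0$, the substitution $\zeta^p=r^{m-n}/T$ shows that \eqref{stat} is equivalent to $\int_1^\infty H(r,T)\,dr=\infty$. If \eqref{stat} fails, then $J^+$ is finite on the ray $\theta=1$, $\rho\ge1$, so $S<\infty$. Conversely, let $S<\infty$ and $\liminf_{\zeta\to+0}f(\zeta)/\zeta>0$. Then $g_*$ has a positive lower bound, so $\tau'$ is bounded and $\tau\le T$ for some $T$. By Lemma~\ref{Lode}, $S\ge\int_1^\infty H(r,T)\,dr$, and \eqref{stat} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Both $f(\zeta)/\zeta$ and $f(\zeta)/\zeta^p$ are non-decreasing. By \eqref{env},
\begin{equation}\label{equiv}
f(\zeta/2)\le g(\zeta)\le f(\zeta),\qquad f(2^{-1/p}\zeta)\le h(\zeta^p)\le f(\zeta).
\end{equation}
Hence \eqref{KO} is equivalent to \eqref{KOf}, and by Theorem~\ref{T1} we may assume that both hold. The case $d\le0$ is covered by Theorem~\ref{T1}, and the case $d>0$, $p>1-m/n$ by Theorem~\ref{T2}(i). If $p<1-m/n$, then $np/(n-m)<1$, while $f(\zeta)\le f(1)\zeta$ on $(0,1]$. So \eqref{stat} fails, and the blow-up property fails with it.

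Let $p=1-m/n$; then $n>m$ and $d>0$. For large $z$, consider the path
$$
\rho=e^{z/n}z^{-1/d},\qquad\theta=z^{(n-m)/d}.
$$
On it $\theta^{k-1}\rho^{-n}=ze^{-z}$, $\rho^{m-n}/\theta=e^{-pz}$, and $\rho^n\theta=e^zz^{-m/d}$. Therefore
$$
G\theta'=\frac{n-m}d\,z^{-m/d}g_*(ze^{-z}),\qquad
H\rho'=\Big(\frac1n-\frac1{zd}\Big)z^{-m/d}e^zh(e^{-pz}).
$$
Put $f_*(\zeta)=f(\zeta)/\zeta$. By \eqref{equiv} and the monotonicity of $f_*$, for large $z$ both expressions lie between $C^{-1}z^{-m/d}f_*(e^{-2z})$ and $Cz^{-m/d}f_*(e^{-z/2})$. So each of $J^+$, $J^-$ is infinite if and only if $\int^\infty z^{-m/d}f_*(e^{-z})\,dz=\infty$, which is \eqref{logDini}. Lemma~\ref{Lcomp} and Theorem~\ref{T1} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Here constants may depend on all the exponents involved. For $\lambda\le(n+1)/(n-1)$, apply Theorem~\ref{T3}. Let $(n+1)/(n-1)<\lambda<\lambda_*$, $q=\lambda/(\lambda-1)$, and $b=(n-3)/2$. We can choose $\delta$ and $\beta$ with
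$$
0<n+1-2q<\delta<\beta<\min\{1,\ b+1/q\}.
$$
Indeed, $n+1-2q<1$ means $\lambda<n/(n-2)$, and $n+1-2q<b+1/q$ means $\lambda<\lambda_S$.

We test the inequality with a self-similar solution of the wave equation. For compactly supported data, test functions of this kind are used in \cite{ISW}. We need one that is positive everywhere and even in $t$. Put
$$
\psi_0(x,t)=\int_{|\omega|=1}|t-x\cdot\omega|^{-\delta}\,d\omega.
$$
This function is locally integrable, even in $t$, and homogeneous of degree $-\delta$. It satisfies $\Box\psi_0=0$ in $\mathcal D'(\R^{n+1})$, where $\Box=\partial_t^2-\Delta$, and $\psi_0\ge C^{-1}(|x|+|t|)^{-\delta}$.

We claim that $\psi_0$ and its gradient belong to $L_{q,loc}(\R^{n+1}\setminus\{0\})$. For $|t|>|x|$ the function is smooth. For $x\ne0$,
$$
\psi_0=C|x|^{-\delta}\Psi(t/|x|),\qquad\Psi=|\cdot|^{-\delta}*w,
$$
where $w(y)=(1-y^2)^b$ for $|y|<1$ and $w=0$ elsewhere. Since $bq>-1$, we have $w\in L_q(\R)$ and $\Psi\in L_{q,loc}(\R)$. For $|z|\le1$, treating the $2|z|$-neighborhoods of $\pm1$ separately, we find
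$$
\|w(\cdot-z)-w\|_q^q\le C|z|^{bq+1}+C|z|^q\int_{|z|}^2y^{(b-1)q}\,dy\le C|z|^{\beta q}.
$$
As $\beta>\delta>0$, Minkowski's inequality shows that the distributional derivative
$$
\Psi'(y)=-\delta\int_\R\frac{\sign z}{|z|^{1+\delta}}\big(w(y-z)-w(y)\big)\,dz
$$
belongs to $L_q(\R)$. This proves the claim.

Let $\psi$ be the convolution of $\psi_0$ with a non-negative radial mollifier supported in the unit ball of $\R^{n+1}$. Then $\psi$ is smooth, positive, and even in $t$, and $\Box\psi=0$. By homogeneity, on the shell $\Sigma_R=\{R<|(x,t)|<2R\}$ with $R\ge2$ we have
$$
\psi\ge C^{-1}R^{-\delta},\qquad\int_{\Sigma_R}(\psi+R|\nabla_{x,t}\psi|)^q\,dx\,dt\le CR^{n+1-q\delta}.
$$
Take $\varphi=\psi\,\chi^l(|(x,t)|/R-1)$, where $\chi$ is as in Lemma~\ref{Ltest} and $l\ge2q$ is an integer. Since $\varphi_t(x,0)=0$ and $u_1\ge0$, the definition of a solution and Young's inequality give
$$
\int_{\R^{n+1}_+}|u|^\lambda\varphi\,dx\,dt\le C\int_{\Sigma_R\cap\{\varphi>0\}}|\Box\varphi|^q\varphi^{1-q}\,dx\,dt\le CR^{n+1-2q-\delta}.
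$$
Letting $R\to\infty$, we conclude that $u$ is trivial.

If $n\ge3$ and $\lambda>n/(n-2)$, then $u=\varepsilon(1+|x|^2)^{-1/(\lambda-1)}$ solves \eqref{wave} for small $\varepsilon>0$. If $n=3$ or $n=2$ and $\lambda>\lambda_S$, we use the theorems of John \cite{J} and Glassey \cite{G}, respectively. They state that $\Box u=|u|^\lambda$ has a global classical solution for every sufficiently small multiple of given smooth compactly supported data. It remains to take such data with $0\le u_1\not\equiv0$.
\end{proof}

\begin{remark}
In the definition of the blow-up property, the assumption $u_{k-1}\ge0$ can be weakened to
$$
\liminf_{R\to\infty}\int_{B_R}u_{k-1}\,dx\ge0
$$
without affecting Theorems~\ref{T1}--\ref{T3}. Indeed, the non-increasing function $\epsilon(R)=\sup_{\rho\ge R}\big(-\int_{B_\rho}u_{k-1}\,dx\big)_+$ then tends to zero. The cut-off in Lemma~\ref{Ltest} is an average of indicators of balls of radius at least $R$, so that lemma holds with the extra term $\epsilon(R)$. After iteration, the bounds in Lemmas~\ref{LKO} and~\ref{Lzero} acquire the terms $2\epsilon(\lambda^{1/m})$ and $2\epsilon(\lambda^{1/m}r(s))$; the latter lemma is needed only for $\nu>0$. These terms vanish in the limits taken in the proof of Theorem~\ref{T1}. This removes the monotonicity requirement of \cite[Remark 3]{KS}.
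\end{remark}

\end{document}
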